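\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\calH}{\mathcal{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\arraystretch}{1.2}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Del Pezzo surfaces of degree $2$ and $1$]
{An elementary classification of the automorphism groups of del Pezzo
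surfaces of degree $2$ and $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Dolgachev and Martin, of
the automorphism groups of del Pezzo surfaces of degree $2$ and $1$ in
characteristic different from $2$. The proof includes the case of
characteristic $0$, and it corrects one entry of the list.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $X$ be a del Pezzo surface over an algebraically closed field $k$, that
is, a smooth projective surface on which $-K_X$ is ample. Its degree is
$K_X^2$. Suppose that the characteristic $p\ge 0$ of $k$ is not $2$. Then a
surface of degree $2$ is a double plane branched along a quartic, and a
surface of degree $1$ is a double cover of a quadric cone. In both cases
$\Aut(X)$ is finite.

Over the complex numbers, the study of these groups goes back to Kantor and
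Wiman. Modern accounts are \cite{DI} and \cite{CAG}, and revised tables
are given in \cite{CTZ}. Dolgachev and Martin \cite{DM} extended the
classification to odd characteristic. They treat groups of order prime to $p$
by lifting to characteristic $0$ and quoting the known lists. For the other
groups they use the classifications of the finite subgroups of $\PGL_2(k)$ and
$\PGL_3(k)$ in characteristic $p$, modular invariant theory, the
classification of automorphisms of cubic surfaces, a theorem on automorphisms
of order $p^2$, and the ATLAS. The aim of this article is to prove their
theorem directly.

\begin{theorem*}
Let $k$ be an algebraically closed field of characteristic $p\ne 2$. The
groups $\Aut(X)$, where $X$ runs over the del Pezzo surfaces of degree $2$
(resp.\ $1$) over $k$, are exactly the groups listed for this $p$ in
Table~\ref{tbl:2} (resp.\ Table~\ref{tbl:1}) in the Appendix.
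\end{theorem*}

These are the lists of \cite{DM}, with one necessary change. The group of
Type IX in degree $1$ is given there as the dihedral group $D_{16}$. It is in
fact the semidihedral group $SD_{16}$, and $D_{16}$ acts faithfully on no del
Pezzo surface of degree $1$, see Remark~\ref{rem:D16}. We claim no priority
for this observation. The tables in \cite{DM} also record conjugacy classes in
Weyl groups. These are not part of the theorem, and we do not discuss them.

In degree $2$, we ask whether the branch quartic has a Galois point. If it has
one and is not the Fermat quartic, then its automorphism group fixes such a
point and can be read off from an equation. If it has none, two short lemmas
show that it is the Klein quartic or that the order of its group divides $24$.
This dichotomy replaces the classification of subgroups of $\PGL_3(k)$. In
degree $1$, the group is the stabilizer of one polynomial. Smoothness forces
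certain monomials to occur in this polynomial, and these monomials control
both the tame and the wild groups. We use neither lifting nor the
classification in characteristic $0$. Beyond elementary group theory,
everything that we quote is stated in Section~\ref{sec:prelim}.

Several ingredients have been used before. Galois points were introduced by
Yoshihara, see \cite{MY}, and were applied to automorphism groups in \cite{MO}
and \cite{FMT}. The two uniqueness statements that we prove for them are
special cases of results of Yoshihara, Homma and Fukasawa, collected in
\cite{Fu}. Lemma~\ref{lem:hermitian} is well known, compare \cite{Pa}, and so
is the Artin--Schreier computation in Proposition~\ref{prop:inner}, compare
\cite{GV}. Testing diagonal automorphisms on the monomials required by
smoothness is a classical device, as is the use of binary forms in degree $1$,
see \cite[\S 6.5, \S 8.8]{CAG}. Proposition~\ref{prop:sextic} is essentially
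the classification of binary sextics by Bolza \cite{Bo} and Igusa \cite{Ig}.
Finally, for wild groups in degree $1$, our division into cases and most of
our equations agree with those of \cite{DM}.

\section{Notation}

Throughout, $k$ is algebraically closed of characteristic $p\neq 2$, possibly
$0$.
\begin{itemize}
\item $n$ is the cyclic group of order $n$, and $n^r$ is its $r$-th power.
\item $\frakS_n$ and $\frakA_n$ are the symmetric and alternating groups,
$D_{2n}$ is dihedral of order $2n$, and $Q_8$ is the quaternion group.
\item $SD_{16}=\langle a,b\mid a^8=b^2=1,\ bab=a^3\rangle$.
\item $\calH_3(3)$ is the non-abelian group of order $27$ and exponent $3$.
\item ${\rm L}_2(7)$ and $\PSU_3(9)$ are the simple groups of order $168$ and
$6048$.
\item $A.B$ is an extension with normal subgroup $A$ and quotient $B$, and
$A:B$ is a split one. In $3:4$, $3:20$ and $5:4$, a generator of $B$ inverts
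$A$.
\item A finite group is \emph{wild} if $p$ divides its order and \emph{tame}
otherwise.
\item $\mu_n\subset k^\times$ is the group of $n$-th roots of unity, $i^2=-1$,
and $\omega$ is a primitive cube root of unity when $p\ne3$.
\item $F^g$ is the result of applying a substitution $g$ to a polynomial $F$.
We say that $F$ \emph{contains} a monomial if its coefficient is non-zero.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Equations and automorphisms}\label{sec:equations}
We take as known the anti-canonical models below
\cite[Theorem III.3.5]{Ko} and the finiteness of $\Aut(X)$
\cite[\S 8.2]{CAG}.

The del Pezzo surfaces of degree $2$ are the double covers of $\bbP^2$
branched along smooth quartics $C=V(F)$, and the covering is the
anti-canonical map. Hence $\Aut(X)$ is a central extension of
$\Aut(C)\subset\PGL_3(k)$ by the covering involution $\gamma$. For every
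divisor class $D$, the class $D+\gamma^*D$ is a multiple of $K_X$. So
$\gamma$ has determinant $(-1)^7$ on $\Pic(X)\cong\bbZ^8$, and the determinant
splits the extension:
\begin{equation}\label{eq:split}
\Aut(X)\cong 2\times\Aut(C).
\end{equation}
The matrices fixing $F$ form a central extension of $\Aut(C)$ by $\mu_4$. In
particular, every subgroup of odd prime power order lifts isomorphically to a
group of matrices fixing $F$.

The del Pezzo surfaces of degree $1$ are the surfaces $y^2=F$ in
$\bbP(1,1,2,3)$ with
\begin{equation}\label{eq:dp1}
F=x^3+a_2(u,v)x^2+a_4(u,v)x+a_6(u,v),\qquad \deg a_j=j,
\end{equation}
for which $B=V(F)\subset\bbP(1,1,2)$ is smooth. The curve $B$ is then
irreducible of genus $4$. An automorphism of $X$ is a graded automorphism of
the anti-canonical ring, taken up to weighted scaling. It multiplies $y$ by a
constant $\nu$ and sends $x$ to $\lambda x+b(u,v)$, where $\nu^2=\lambda^3$.
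Exactly one weighted scaling makes $\lambda=\nu=1$. Thus $\Aut(X)$ is the
group of substitutions
\begin{equation}\label{eq:subst}
(u,v)\mapsto g(u,v),\quad x\mapsto x+b(u,v)
\qquad (g\in\GL_2(k),\ \deg b=2)
\end{equation}
that fix $F$. It contains the central element $-1$, given by $g=-1$ and $b=0$.

\subsection{Four classical facts}
\begin{enumerate}
\item[(A)] A tame subgroup of $\PGL_2(k)$ is cyclic, dihedral, $\frakA_4$,
$\frakS_4$ or $\frakA_5$, and it is unique up to conjugacy \cite{Be}. The
orbits of $\frakA_5$ on $\bbP^1$ have at least $12$ points. The non-free
orbits of $\frakA_4$ have $4$, $4$ and $6$ points. The last of these is
equivalent to $V(uv(u^4+v^4))$ and is preserved by $\frakS_4$.

\item[(B)] A squarefree binary quartic is equivalent to $u^4+au^2v^2+v^4$ for
a finite non-empty set of values $a\ne\pm2$. The stabilizer of its roots in
$\PGL_2(k)$ consists of the permutations that preserve the cross-ratio. It is
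$2^2$, except for the class of $u^4+v^4$ and, if $p\ne3$, one further class,
where it is $\frakA_4$.

\item[(C)] Let $p=3$, and let $g^{(3)}$ be obtained by cubing the entries of
$g$. The map $g\mapsto g^Tg^{(3)}$ from $\GL_3(k)$ to itself is surjective.
This is a case of the Lang--Steinberg theorem \cite[Theorem 10.1]{St}.

\item[(D)] If $p\ne7$, the Klein quartic $x^3y+y^3z+z^3x=0$ is smooth and
${\rm L}_2(7)$ acts faithfully on it. Indeed, Klein's matrices
\cite[\S 1]{El} have entries in $\bbZ[\zeta_7,1/7]$, and their reduction
is a non-trivial representation of a simple group.
\end{enumerate}

\section{Del Pezzo surfaces of degree $2$}

By \eqref{eq:split}, we have to determine $G=\Aut(C)$ for a smooth plane
quartic $C=V(F)$.

A \emph{perspectivity} with center $P$ is a projective transformation that
preserves every line through $P$. The non-trivial perspectivities are given by
the matrices that differ from a scalar by a matrix of rank one. Each has a
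line of fixed points, its \emph{axis}. Let $G_P\subset G$ be the group of
perspectivities with center $P$. If $P=[0,0,1]$, its elements have the form
$z\mapsto\lambda z+l(x,y)$. The projection $C\to\bbP^1$ from $P$ factors
through $C/G_P$. Hence $|G_P|$ divides $4$ if $P\notin C$, and it divides $3$
if $P\in C$. One calls $P$ an \emph{outer Galois point} if $|G_P|=4$ and an
\emph{inner Galois point} if $|G_P|=3$.

\subsection{Quartics with an outer Galois point}

\begin{lemma}\label{lem:hermitian}
Let $p=3$. The Hessian matrix of $F$ is zero if and only if $C$ is isomorphic
to the Fermat quartic $x^4+y^4+z^4=0$. In this case $G\cong\PSU_3(9)$.
\end{lemma}

\begin{proof}
The Fermat form has zero Hessian matrix. Conversely, if the Hessian matrix is
zero, the first derivatives of $F$ are linear in $x^3,y^3,z^3$. Euler's
formula then gives $F=\xi^TA\xi^{(3)}$ with $\xi=(x,y,z)^T$, and $A$ is
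invertible because $C$ is smooth. A substitution $g$ replaces $A$ by
$g^TAg^{(3)}$, so we may assume $A=1$ by (C). The equation $g^Tg^{(3)}=1$
implies $g^{(9)}=g$, so it defines the unitary group over $\bbF_9$. Hence
$G=\PGU_3(9)=\PSU_3(9)$.
\end{proof}

\begin{proposition}\label{prop:outer}
The quartics with an outer Galois point are the following:
\begin{enumerate}
\item the Fermat quartic, with $G\cong 4^2:\frakS_3$ if $p\ne3$ and
$G\cong\PSU_3(9)$ if $p=3$;
\item if $p\ne3$, one curve with $G\cong4.\frakA_4$;
\item a one-parameter family of curves with $G\cong4.2^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P=[0,0,1]$ be an outer Galois point. As $G_P$ is tame, the coefficient
$\lambda$ embeds it into $k^\times$, so we may assume that it is generated by
$z\mapsto iz$. Then $F=z^4+f(x,y)$, and smoothness means that $f$ is
squarefree. Note that the derivative of $F$ in the direction of an outer
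Galois point is the cube of a linear form.

We claim that if $[w]$ is a second outer Galois point, then $f$ is equivalent
to $x^4+y^4$. Write $\partial_wF=4w_3z^3+w_1f_x+w_2f_y=l^3$.

Let $p=3$. Then the Hessian matrix of $F$ annihilates $w$ and $(0,0,1)$. By
Euler's formula it also annihilates $(x,y,z)$, so it is zero. For
$f=x^4+ax^2y^2+y^4$, this means $a=0$.

Let $p\ne3$. We have $w_1f_x+w_2f_y\ne0$ because $f$ is squarefree. Since no
monomial of $l^3$ involves both $z$ and another variable, it follows that
$l=l(x,y)$ and $w_3=0$. As $l(w)^3=4F(w)\ne0$, we can choose $x,y$ so that
$w=(0,1,0)$ and $l$ is a multiple of $y$. Then $f_y$ is a multiple of $y^3$,
which proves the claim.

If $f$ is not equivalent to $x^4+y^4$, then $G$ therefore fixes $P$ and the
axis $z=0$. So $G=\{g\in\GL_2(k):f^g=f\}$. This is an extension of the
stabilizer of the roots of $f$ by $\mu_4$, and (B) gives (2) and (3). For the
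Fermat quartic with $p\ne3$, the form $w_1x^3+w_2y^3+w_3z^3$ is a cube only
if $[w]$ is a coordinate point. So $G$ is monomial and equals
$4^2:\frakS_3$. For $p=3$ we apply Lemma~\ref{lem:hermitian}.
\end{proof}

\subsection{Quartics with an inner Galois point}

\begin{lemma}\label{lem:twoinner}
If $C$ has two inner Galois points, then it has an outer Galois point.
\end{lemma}

\begin{proof}
If $P$ is an inner Galois point and $M$ is a line through $P$, then the
divisor $M\cdot C-P$ is supported on one $G_P$-orbit. Since $G_P$ fixes $P$,
the tangent at $P$ cuts out $4P$.

Let $M$ be the line through two inner Galois points $P_1,P_2$. It is tangent
at neither of them, so it meets $C$ in four distinct points $P_1,\dots,P_4$,
all of which are inner Galois points. Let $T_j$ be the tangent at $P_j$. A
generator of $G_{P_1}$ permutes $T_2,T_3,T_4$ cyclically, so these lines pass
through a common point of its axis. In the same way, $T_1,T_3,T_4$ are
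concurrent. Hence all four tangents pass through one point $R\notin M$. Take
$M=V(z)$ and $R=[0,0,1]$, and put $c=F(0,0,1)$. Then $F-cz^4$ vanishes on the
four lines $T_j$, so it is a form in $x$ and $y$. As $C$ is irreducible,
$c\ne0$, and $R$ is an outer Galois point.
\end{proof}

\begin{proposition}\label{prop:inner}
The groups of the quartics with an inner but no outer Galois point are $3$,
$6$, $9$ if $p\ne3$, and $3$, $\calH_3(3):2$ if $p=3$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:twoinner}, $G$ fixes the inner Galois point $P=[0,0,1]$. So
it preserves the tangent $y=0$ at $P$, normalizes $G_P$, and preserves the
axis of $G_P$.

\smallskip
\underline{Case 1}: $p\ne3$. We may assume that $G_P$ is generated by
$z\mapsto\omega z$. In the chart $y=1$, the curve is then $z^3=f(x)$ with
$f=x^4+ax^2+bx+c$, and smoothness means that $f$ is squarefree. An
automorphism fixing $P$ induces an affine map of $x$ that permutes the roots
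of $f$, and hence fixes their mean $0$. So it has the form
$(x,z)\mapsto(s^3x,s^4z)$. The stabilizer of $P$ is therefore cyclic of order
$3n$, where $n$ is the number of $\lambda\in k^\times$ with
$f(\lambda x)=\lambda^4f(x)$. We have $n\le3$ unless $f=x^4+c$, in which case
$C$ has an outer Galois point.

The values $n=3,2,1$ are attained by $x^4+x$, $x^4+x^2+c$ and $x^4+x+c$. The
first curve has an automorphism of order $9$, so it has no outer Galois point
by Proposition~\ref{prop:outer}. Each of the two families contains infinitely
many non-isomorphic pairs $(C,P)$. Only finitely many of them have an outer
Galois point, since only two curves in Proposition~\ref{prop:outer} have an
automorphism of order $3$.

\smallskip
\underline{Case 2}: $p=3$. Now $G_P$ is generated by $z\mapsto z+l(x,y)$, so
$F=y(z^3-l^2z)-f(x,y)$, and we may assume $l=x$ or $l=y$. With $t=x/y$ and
$w=z/l$, the curve becomes
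\[
w^3-w=\varphi(t),\qquad \varphi=f/(yl^3).
\]
The automorphisms fixing $P$ are the maps
$(t,w)\mapsto(\lambda t+\tau,\ \varepsilon w+r)$ such that
\begin{equation}\label{eq:AS}
\varphi(\lambda t+\tau)=\varepsilon\varphi(t)+r^3-r .
\end{equation}
Here $\varepsilon=\pm1$, the function $r$ is a linear combination of $x/l$ and
$y/l$, and $\tau=0$ if $l=x$.

Let $l=x$, so that $\varphi=\sum_{j=-3}^1c_jt^j$. Since $F_z=-x^2y$, the curve
is smooth exactly when $c_1c_{-2}\ne0$. The coefficients of $t$ and $t^{-2}$
in \eqref{eq:AS} give $\lambda=\varepsilon=\lambda^{-2}$. Hence
$\lambda=\varepsilon=1$ and $G=G_P$.

Let $l=y$. The curve is smooth exactly when the polynomial $\varphi$ has
degree $4$, and we make $\varphi$ monic by scaling $t$. Replacing $w$ by
$w+r$, we can remove the constant term and trade $ct^3$ for $c^{1/3}t$. So
$\varphi=t^4+at^2+bt$. Translating $t$ by $\tau$ and reducing again changes $b$
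to $b+\tau^3+2a\tau+\tau^{1/3}$, so we may assume $b=0$. Then $a\ne0$ by
Lemma~\ref{lem:hermitian}. The coefficients of $t^4$ and $t^2$ in
\eqref{eq:AS} give $\lambda^4=\varepsilon=\lambda^2$, so $\varepsilon=1$ and
$\lambda=\pm1$. Thus $G=E:2$, where $2$ is generated by $t\mapsto-t$ and $E$ is
defined by $\lambda=1$. By \eqref{eq:AS}, $E$ consists of the $27$ maps
\[
(t,w)\mapsto(t+\rho^3,\ w+\rho t+\sigma),\qquad
\rho^9+2a\rho^3+\rho=0,\quad \sigma^3-\sigma=\varphi(\rho^3).
\]
They are unipotent $3\times3$ matrices, so $E$ has exponent $3$. Two of them
commute only if their values of $\rho$ are linearly dependent over $\bbF_3$.
Hence $E\cong\calH_3(3)$.

Both kinds of curves have an automorphism of order $3$ and a non-zero Hessian
matrix. So they have no outer Galois point, and both groups occur.
\end{proof}

\subsection{Quartics without Galois points}
In this subsection we assume that $C$ has no Galois point, that is,
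$|G_P|\le2$ for all $P$.

\begin{lemma}\label{lem:involution}
The centralizer $Z$ of an involution in $G$ is $2$, $2^2$ or $D_8$.
\end{lemma}

\begin{proof}
We may assume that the involution is $z\mapsto-z$. It is a perspectivity of
order $2$, so its center is not on $C$, and $F=z^4+q(x,y)z^2+f(x,y)$. Here $f$
is squarefree, and $q\ne0$ by our assumption. The group $Z$ is the stabilizer
of $q$ and $f$ in $\GL_2(k)$, with the given involution corresponding to $-1$.

If $q=y^2$, then $Z=\{\pm1\}\times Z_0$, where $Z_0$ fixes $y$. The group
$Z_0$ consists of perspectivities with center $[1,0,0]$, so $|Z_0|\le2$.

If $q=xy$, then $Z$ consists of matrices $\diag(\lambda,\lambda^{-1})$ and
anti-diagonal involutions. As $f$ contains $x^4$ or $x^3y$, we have
$\lambda^4=1$. If $\lambda=i$ does not occur, then $Z$ is $2$ or $2^2$. If it
does, then after scaling
\begin{equation}\label{eq:D8}
F=z^4+xyz^2+a(x^4+y^4)+bx^2y^2,
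\end{equation}
and $Z\cong D_8$.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $A\subset G$ be a subgroup whose order $n$ is $9$, $49$ or a prime
$\ge5$. Then $n=7\ne p$, and $C$ is the Klein quartic.
\end{lemma}

\begin{proof}
The group $A$ is abelian and contains no non-trivial perspectivity. We lift it
to a group of matrices fixing $F$.

Suppose that $A$ is wild. In suitable coordinates its elements are
\[
(x,y,z)\mapsto(x+ay+bz,\ y+cz,\ z),
\]
with $ac\ne0$ except for the identity. So the homomorphism $a\colon A\to k$ is
injective, and commutativity gives $c=\kappa a$ for a constant $\kappa$. On
the line $z=0$, the group acts freely away from $P=[1,0,0]$. Since $n>4$, this
line meets $C$ only at $P$. Thus, up to a scalar,
$F\equiv y^4+zK(x,y)\bmod z^2$, and $K$ contains $x^3$ because $C$ is smooth
at $P$. The invariance of the coefficient of $y^3z$ reads
\[
K(a,1)+4\kappa a=K(0,1).
\]
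This cubic equation in $a$ cannot have $n$ solutions.

So $A$ is tame, and we may assume that it is diagonal. The ratio of any two
diagonal entries is an injective character of $A$. Hence $A$ is generated by
$\diag(\zeta^{e_1},\zeta^{e_2},\zeta^{e_3})$, where $\zeta$ has order $n$ and
the differences of the $e_j$ are units in $\bbZ/n\bbZ$. Write $x_1,x_2,x_3$
for the coordinates. By smoothness, $F$ contains a monomial $x_j^3x_m$ for
every $j$. So multiplication by $-3$ maps the set $\{e_1,e_2,e_3\}$ to itself.

If $n=9$, the three elements $-3e_j$ are distinct, so all $e_j$ are divisible
by $3$, which is absurd. Otherwise $n$ is prime to $6$, and $-3$ permutes the
$e_j$. This permutation is a $3$-cycle, for otherwise $8e_j=0$ for all $j$.
Hence $28e_j=0$, so $n=7$, and we may take $(e_1,e_2,e_3)=(1,4,2)$. The
invariant quartic monomials are $x^3y$, $y^3z$, $z^3x$, and all three must
occur in $F$.
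\end{proof}

\begin{proposition}\label{prop:nogalois}
Either $p\ne3,7$ and $C$ is the Klein quartic with $G\cong{\rm L}_2(7)$, or
$G$ is one of $1$, $2$, $3$, $2^2$, $\frakS_3$, $D_8$, $\frakS_4$.
\end{proposition}

\begin{proof}
A non-trivial $2$-Sylow subgroup centralizes an involution, so it is $2$,
$2^2$ or $D_8$ by Lemma~\ref{lem:involution}. By Lemma~\ref{lem:odd}, $|G|$
divides $168$. If $7$ divides $|G|$, then $p\neq7$, the curve is the Klein
quartic, and $G\cong{\rm L}_2(7)$ by (D). Here $p\ne3$, since otherwise $C$
would be the Fermat quartic by Lemma~\ref{lem:hermitian}.

Now let $|G|$ divide $24$. We may assume that $G$ has a subgroup $T$ of order
$3$. By Lemma~\ref{lem:involution}, $T$ is its own centralizer, so its
normalizer is $3$ or $\frakS_3$. If $T$ is not normal, it has four conjugates.
The kernel of the action on them is a normal subgroup of the normalizer that
does not contain $T$, so it is trivial. Hence $G$ is $\frakA_4$ or $\frakS_4$.
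Diagonalize the normal subgroup $2^2$, so that $F$ is even in each variable. A
generator of $T$ permutes the coordinate points, and after scaling its lift
permutes the coordinates cyclically. Up to a scalar,
\begin{equation}\label{eq:S4}
F=x^4+y^4+z^4+a(x^2y^2+y^2z^2+z^2x^2),
\end{equation}
and therefore $G\cong\frakS_4$.
\end{proof}

\subsection{Existence}
It remains to realize the groups of Proposition~\ref{prop:nogalois}. The group
$3$ occurs by Proposition~\ref{prop:inner}. For $p\ne3,7$, no group in
Propositions~\ref{prop:outer} and~\ref{prop:inner} has order divisible by $7$,
so the Klein quartic realizes ${\rm L}_2(7)$.

For the other groups we count parameters. Let $U$ be the variety of smooth
quartic forms. We say that a class of curves has $m$ \emph{moduli} if their
equations form a subset of dimension $9+m$ in $U$. Let $H\subset\GL_3(k)$ be a
finite group with centralizer $Z(H)$, and assume $U^H\ne\emptyset$. Stabilizers
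of points of $U$ are finite, so each fiber of the map $\GL_3(k)\times U^H\to U$
is a finite union of cosets of $Z(H)$. Hence the curves with an $H$-invariant
equation have $m(H)=\dim U^H-\dim Z(H)$ moduli. The following groups fix the
Fermat form and embed into $\PGL_3(k)$.
\[
\begin{array}{|c|l|c|c|c|}\hline
H&\text{action}&\dim U^H&\dim Z(H)&m(H)\\ \hline\hline
1&&15&9&6\\
2&\text{sign change of }z&9&5&4\\
2^2&\text{sign changes of }y,z&6&3&3\\
3&\text{cyclic permutations}&5&3&2\\
\frakS_3&\text{all permutations}&4&2&2\\
D_8&\text{signed permutations of }x,y&4&2&2\\
\frakS_4&\text{permutations and even sign changes}&2&1&1\\ \hline
\end{array}
\]
The curves without Galois points and with $G\cong H$ have at most $m(H)$
moduli. For $2$ and $2^2$ this follows by diagonalizing, and for $D_8$ and
$\frakS_4$ it follows from \eqref{eq:D8} and \eqref{eq:S4}. For $3$ and
$\frakS_3$, note that a matrix of order $3$ which is not a perspectivity is
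conjugate to a cyclic permutation. By the normal forms in
Propositions~\ref{prop:outer} and~\ref{prop:inner}, the curves with a Galois
point have at most five moduli, and at most one if $|G|$ is even. Only the
Fermat quartic among them has $\frakS_4\subset G$.

So, for each $H\ne3$ in the table, the curves whose group properly contains a
copy of $H$ have fewer than $m(H)$ moduli. A general member of $U^H$ therefore
has $G\cong H$. This proves the theorem in degree $2$.

\section{Del Pezzo surfaces of degree $1$}

In this section $F$ is as in \eqref{eq:dp1}, and $G=\Aut(X)$ is the group of
substitutions \eqref{eq:subst} that fix $F$. The \emph{swap} is the
substitution $(u,v)\mapsto(v,u)$.

\subsection{Consequences of smoothness}
In every system of coordinates, we have $a_6\ne0$ because $B$ is irreducible.
Since $B$ is not singular at $v=x=0$ or at $u=x=0$,
\begin{equation}\label{eq:M}
F\text{ contains one of }u^6,\ u^5v,\ u^4x
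\text{ and one of }v^6,\ uv^5,\ v^4x.
\end{equation}

If $p\ne3$, we always translate $x$ so that $a_2=0$. Then $b=0$ in
\eqref{eq:subst}, and $G$ is the stabilizer of $a_4$ and $a_6$ in $\GL_2(k)$.

If $p=3$, then $(a_2,a_4)\ne(0,0)$, since a purely inseparable cover of
$\bbP^1$ cannot have genus $4$. The substitution \eqref{eq:subst} fixes $F$ if
and only if
\begin{equation}\label{eq:three}
a_2^g=a_2,\qquad a_4^g-a_4=a_2b,\qquad a_6^g-a_6+b^3+a_2b^2+a_4^gb=0.
\end{equation}
So the kernel $N$ of $G\to\GL_2(k)$ is trivial unless $a_2=0$ and $a_4=-q^2$
is a square. In that case $N$ has order $3$ and is generated by
$x\mapsto x+q$. Any tame subgroup of $G$ becomes linear, meaning that $b=0$,
once we replace $x$ by its average over the subgroup.

Suppose that $(a_2,a_4)\ne(0,0)$, with $p$ arbitrary. A scalar $\lambda$
that fixes $F$ satisfies $\lambda^6=\lambda^4=1$. Hence \emph{the only
scalars in the image of a tame subgroup of $G$ are $\pm1$}.

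\begin{lemma}\label{lem:diagonal}
Assume $(a_2,a_4)\ne(0,0)$, and let $D$ be the group of diagonal matrices
fixing $F$. Up to the swap, one of the following holds.
\[
\begin{array}{|c|c|c|l|}\hline
&F\text{ contains}&D\text{ lies in}&D\text{ is one of}\\ \hline\hline
\rm(a)&u^6,\ v^6&\mu_6\times\mu_6&2,\ 2^2,\ 6,\ 2\times6\\
\rm(b)&u^4x,\ v^4x&\mu_4\times\mu_4&2,\ 2^2,\ 4,\ 2\times4\\
\rm(c)&u^5v,\ uv^5&\{(\beta^{-5},\beta):\beta^{24}=1\}&2,\ 4,\ 8\\
\rm(d)&u^4x,\ v^6&\mu_4\times\mu_6&
2,\ 2^2,\ 6,\ 2\times4,\ 2\times6,\ 2\times12\\
\rm(e)&u^6,\ uv^5&\{(\beta^{-5},\beta):\beta^{30}=1\}&2,\ 10\\
\rm(f)&u^4x,\ uv^5&\{(\beta^{-5},\beta):\beta^{20}=1\}&2,\ 4,\ 10,\ 20\\ \hline
\end{array}
\]
If $D\cong20$, then $F=x^3+u^4x+uv^5$ after scaling $u$ and $v$. If $D\cong8$,
then $F=x^3+cu^2v^2x+uv(u^4+v^4)$ after scaling, and the monomial matrices
fixing $F$ form a group $SD_{16}$.
\end{lemma}

\begin{proof}
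The rows are the possibilities in \eqref{eq:M}. The last column lists the
subgroups whose scalars are exactly $\pm1$. The two equations are obtained by
listing the invariant monomials. The second one is fixed by the swap, which
conjugates a generator $\diag(\beta^3,\beta)$ of $D\cong 8$ to its cube.
\end{proof}

\begin{lemma}\label{lem:squarefree}
If $a_2=0$ and $a_4$ is squarefree, then $G/\{\pm1\}$ acts faithfully on the
roots of $a_4$. Either $G\cong\SL_2(3)$, or $G/\{\pm1\}$ has order at most
$4$.
\end{lemma}

\begin{proof}
The group $G$ embeds into $\GL_2(k)$ and fixes $a_4$. Its scalars are $\pm1$,
so $G/\{\pm1\}\subset\frakS_4$. Suppose that $g$ induces a transposition. In
suitable coordinates, $g=\diag(\alpha,-\alpha)$ and $a_4=uv(u^2+v^2)$. Then
$\alpha^4=-1$, so $g^2$ is a scalar of order $4$, which is impossible. A
subgroup of $\frakS_4$ without transpositions has order at most $4$ or is
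$\frakA_4$. The central extensions $2.\frakA_4$ are $\SL_2(3)$ and
$2\times\frakA_4$, and the latter contains $2^3$, which does not embed into
$\GL_2(k)$.
\end{proof}

\subsection{Wild groups in characteristic $p\ge5$}

\begin{proposition}\label{prop:five}
Let $p\ge5$. Then $G$ is wild if and only if $p=5$ and, in suitable
coordinates, $F=x^3+cu^4x+uv^5-u^5v$. Every $c\in k$ occurs. We have
$G\cong6.\PGL_2(5)$ if $c=0$, and $G\cong5:4$ if $c\ne0$.
\end{proposition}

\begin{proof}
We may assume that an element of order $p$ is $(u,v)\mapsto(u,v+u)$. Then
$a_4(1,v)$ and $a_6(1,v)$ are polynomials in $v^p-v$, and the second has
degree $5$ or $6$ by \eqref{eq:M}. So $p=5$, and translating $v$ and scaling
gives the stated equation. The curve $B$ is smooth, since $F_v=-u^5$, and
$F_u\ne0$ where $u=0$.

The roots of $a_6$ form $\bbP^1(\bbF_5)$, whose stabilizer is $\PGL_2(5)$.
This settles the case $c=0$. If $c\ne0$, then $G$ consists of maps
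$(u,v)\mapsto(\alpha u,\beta v+\tau u)$ with $\alpha^4=1$. Such a map fixes
$a_6$ exactly when $\alpha\beta=1$ and $\tau\in\bbF_5$.
\end{proof}

\subsection{Wild groups in characteristic $3$}

\begin{proposition}\label{prop:three}
Let $p=3$. The wild groups $G$ that occur are
\[
6,\quad 2\times3^2,\quad \SL_2(3),\quad 2\times6,\quad 3:4,\quad
3:SD_{16},\quad 3:20.
\]
Only the first two are possible if $a_2\ne0$.
\end{proposition}

\begin{proof}
If $N$ is trivial, we may assume that an element of order $3$ has linear part
$(u,v)\mapsto(u,v+u)$. The binary forms that it fixes become polynomials in
$v^3-v$ when we set $u=1$.

\smallskip
\underline{Case 1}: $a_2\ne0$. After scaling $u$, we have $a_2=u^2$. So
$G=\{\pm1\}\times G_1$, where $G_1$ fixes $u$. Set $u=1$, translate $x$ so
that $a_4=cv^3+dv^4$, and write $a_6=\sum e_jv^j$. Consider an element with
linear part $v\mapsto v+\tau$, where $\tau\ne0$. Since $\deg b\le2$, the second
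equation in \eqref{eq:three} gives $d=0$ and $b=c\tau^3$. The third one becomes
\begin{equation}\label{eq:tau}
a_6(v+\tau)-a_6(v)+c^2\tau^3v^3+c^3\tau^9+2c^2\tau^6=0.
\end{equation}
The coefficient of $v^4$ shows $e_5=0$. At the point of $B$ with $u=0$ and
$v=1$, we have $F_x=0$ and $F_u=cx+e_5$. Hence $c\ne0$.

For any element $v\mapsto\beta v+\tau$ of $G_1$, the second equation in
\eqref{eq:three} now gives $\beta^3=1$, that is, $\beta=1$. So $G_1$ is a
group of translations. It has at most $9$ elements by \eqref{eq:tau} with
$v=0$, and $G$ is $6$ or $2\times3^2$. The second group occurs for
\[
F=x^3+u^2x^2+uv^3x+v^6+u^5v.
\]
Indeed, $B$ is smooth because $F_v=u^5$ and $F_u\ne0$ at the point with
$u=0$, and \eqref{eq:tau} reduces to $\tau^9+\tau=0$.

\smallskip
\underline{Case 2}: $a_2=0$ and $a_4$ is not a square. Then
$a_4=cu(v^3-u^2v)+du^4$ with $c\ne0$, which is squarefree. By
Lemma~\ref{lem:squarefree}, $G$ is $6$ or $\SL_2(3)$. The second group occurs
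for the $\SL_2(\bbF_3)$-invariant forms $a_4=u^3v-uv^3$ and
$a_6=(u^9v-uv^9)/a_4$. Since $F_x=a_4$, smoothness has to be checked only over
$\bbP^1(\bbF_3)$, hence only at $(u,v,x)=(1,0,-1)$, where $F_v=-1$.

\smallskip
\underline{Case 3}: $a_2=0$ and $a_4=-q^2$. We may assume $q=u^2$ or $q=uv$.
As $F_x=-q^2$, the curve $B$ is smooth exactly when $a_6$ contains $uv^5$ and,
if $q=uv$, also $u^5v$.

Let $G_0$ be the image of $G$ in $\GL_2(k)$. If $q=uv$, it is monomial. If
$q=u^2$, it is triangular. In the latter case it contains no map
$(u,v)\mapsto(u,v+\tau u)$ with $\tau\ne0$, because $a_6^g-a_6$ would contain
$u^2v^4$, while $b^3-u^4b$ does not. So $G_0$ is then diagonal for a suitable
choice of $v$.

Taking the coefficients of $u^6$, $u^3v^3$, $v^6$ in $b^3-q^2b$ defines an
additive surjection from the quadratic forms $b$ onto $k^3$, with kernel
$\bbF_3q$. We can thus translate $x$ so that $a_6$ contains none of these
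three monomials. The same then holds for $a_6^g$ with $g\in G_0$, so
\eqref{eq:three} forces $b\in\bbF_3q$ and $a_6^g=a_6$. Therefore
\[
G=N:G_0,\qquad G_0=\{g\in\GL_2(k):F^g=F\},
\]
and $g$ acts on $N$ by the sign $q^g/q$.

If $q=u^2$, then $G_0=D$ is as in Lemma~\ref{lem:diagonal}(f). If $5$ divides
$|D|$, then $a_6$ is a multiple of $uv^5$, and $D\cong20$. So $G$ is $6$,
$3:4$ or $3:20$, and the last group occurs for $a_6=uv^5$.

If $q=uv$, then $D$ is as in Lemma~\ref{lem:diagonal}(c). If $4$ divides
$|D|$, then $a_6$ contains only $u^5v$ and $uv^5$. For such $a_6$ we have
$D\cong8$ and $G\cong3:SD_{16}$. Otherwise $D=\{\pm1\}$. The square of an
anti-diagonal element $g$ is the scalar $q^g/q$, so $G$ is $6$, $2\times6$ or
$3:4$. These three groups occur for $a_6=u^5v+uv^5+u^4v^2$ and
$a_6=u^5v\pm uv^5+u^4v^2+u^2v^4$.
\end{proof}

\subsection{Tame groups}
We write $2.D_{12}$ for the group of order $24$ generated by the swap and the
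matrices $\diag(\alpha,\pm\alpha^{-1})$ with $\alpha^6=1$.

\begin{proposition}\label{prop:tame}
If $G$ is tame and $(a_2,a_4)\ne(0,0)$, then $G$ is one of
\begin{gather*}
2,\quad 4,\quad 2^2,\quad 6,\quad 2\times4,\quad 10,\quad 2\times6,\quad
20,\quad 2\times12,\\
D_8,\quad Q_8,\quad D_{12},\quad SD_{16},\quad 2.D_{12},\quad \SL_2(3).
\end{gather*}
If $p=3$, then $G$ is neither $20$ nor $SD_{16}$.
\end{proposition}

\begin{proof}
We may assume that $G$ is linear and is not $\SL_2(3)$. Then $G$ preserves a
set of one or two points of $\bbP^1$. Indeed, we can take the roots of $a_2$,
or the multiple roots of $a_4$. If neither is available, then $G/\{\pm1\}$ is
abelian by Lemma~\ref{lem:squarefree}, and it preserves the fixed points of
each of its elements. By Maschke's theorem we may therefore assume that $G$ is
monomial, and that it is diagonal if it is abelian.

We apply Lemma~\ref{lem:diagonal}. If $D$ is $8$ or $20$, then $a_2=0$ and
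$a_4$ is a square. This excludes $p=3$, where $N$ would be non-trivial. If
$D\cong8$, then $G\cong SD_{16}$. So assume $D\not\cong8$. If $G$ is abelian,
then $G=D$ is in our list.

Otherwise $|D|\ge4$, and $G$ contains an anti-diagonal matrix $s$. The set of
monomials of $F$ is then symmetric in $u$ and $v$, so one of (a), (b), (c)
holds. For $d\in D$, the product $d\cdot sds^{-1}$ is the scalar $\det d$, so
$\det d=\pm1$. In (b) this gives $|D|=4$, because the elements of determinant
$\pm1$ form a group of order $8$ that contains the scalar $i$. If $|D|=4$, then
$G$ is $D_8$ or $Q_8$. There remains (a) with $|D|=6$ or $12$. Then
$\diag(\omega,\omega^{-1})\in D$, and after scaling
$F=x^3+cu^2v^2x+u^6+au^3v^3+v^6$. So $G$ is generated by $D$ and the swap, and
it is $D_{12}$ or $2.D_{12}$.
\end{proof}

\begin{proposition}\label{prop:sextic}
Let $p\ne3$. The tame groups that occur for $F=x^3+a_6$ are among
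\[
6,\quad 2\times6,\quad 3\times D_8,\quad 6\times D_6
\]
and, if $p\ne5$,
\[
30,\quad 3\times2.D_{12},\quad 3\times(\SL_2(3):2).
\]
Each of the last five groups occurs in the stated characteristics.
\end{proposition}

\begin{proof}
Smoothness means that $a_6$ is squarefree, and $G=\mu_6.\bar G$, where
$\bar G\subset\PGL_2(k)$ is the stabilizer of the six roots. An element of
$\bar G$ of order $n>1$ fixes two points of $\bbP^1$, and its other orbits
have length $n$. So $n\le6$, and for $n=6,5,4,3$, diagonalizing the element
and scaling turns $a_6$ into
\[
u^6+v^6,\qquad u(u^5+v^5),\qquad uv(u^4+v^4),\qquad u^6+au^3v^3+v^6,
\]
respectively. Let $n$ be the largest order of an element of $\bar G$. We
apply (A).
\begin{itemize}
\item $n=6$. Then $\bar G\cong D_{12}$ and
$G=(\mu_6\times\mu_6):2\cong3\times2.D_{12}$.

\item $n=5$. The group $\frakA_5$ has no orbit of length $\le6$, and $D_{10}$
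would exchange the two fixed points, only one of which is a root. So
$\bar G\cong5$ and $G\cong30$.

\item $n=4$. Then $\bar G\cong\frakS_4$. The preimage $T\cong\SL_2(3)$ of
$\frakA_4$ in $\SL_2(k)$ is generated by elements of order $3$. These fix
$a_6$, by the fourth normal form. So $T$ is a normal subgroup of $G$. The swap
is a non-scalar involution, so it is not in $\mu_3\times T$, and
$G\cong3\times(T:2)$.

\item $n=3$. The group $\frakA_4$ would force $n=4$. Since the swap fixes
$a_6$, we get $\bar G\cong D_6$ and $G\cong6\times D_6$.

\item $n\le2$. Then $G=\mu_3\times S$ with $S$ of order $2$, $4$ or $8$. If
$S$ has exponent $2$, it is $2$ or $2^2$. Otherwise we may assume
$\diag(i,-i)\in S$. Then $a_6=uv(u^4+au^2v^2+v^4)$ after scaling, and
$S\cong D_8$.
\end{itemize}
If $p=5$, then $n\ne5$. Moreover $(u+v)^6-(u-v)^6=2uv(u^4+v^4)$, so the
sextics for $n=4$ and $n=6$ are both equivalent to $uv^5-u^5v$, whose group is
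wild. If $p\ne5$, then $G$ is always tame by Proposition~\ref{prop:five}, and
the first three sextics realize the last three groups. In the two families
with parameter $a$, the cross-ratios of the roots vary. So a general member is
tame with $n\le3$, and these families realize $6\times D_6$ and $3\times D_8$.
\end{proof}

\subsection{Existence}
By Propositions~\ref{prop:five}--\ref{prop:sextic}, the group $G$ is always in
Table~\ref{tbl:1}. We now realize the remaining entries. In each example, $c$
is a general constant. For $c=0$, the smoothness of $B$ is immediate from the
partial derivatives, and it follows for general $c$.

Let $p\ne3$, and consider the following equations.
\[
\begin{array}{|l|c||l|c|}\hline
\multicolumn{2}{|c||}{F=x^3+cu^2v^2x+a_6}&
\multicolumn{2}{c|}{F=x^3+u^4x+a_6}\\ \hline
a_6&G&a_6&G\\ \hline\hline
uv(u^4+v^4)&SD_{16}&v^6&2\times12\\
uv(u^4+v^4)+cu^3v^3&D_8&v^6+cu^6&2\times6\\
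u^6+v^6&2.D_{12}&v^6+cu^4v^2&2\times4\\
u^6+v^6+cu^3v^3&D_{12}&v^6+cu^3v^3&6\\
u^6+v^6+cuv(u^4-v^4)&4&uv^5\quad(p\ne5)&20\\
u^6+v^6+cuv(u^4+v^4)&2^2&uv^5+cu^6\quad(p\ne5)&10\\
u^6+v^6+cu^5v&2&&\\ \hline
\end{array}
\]
On the left, the stabilizer of $a_4$ consists of the monomial matrices of
determinant $\pm1$. On the right, it consists of the maps
$(u,v)\mapsto(\alpha u,\beta v+\tau u)$ with $\alpha^4=1$, and the invariance
of $a_6$ forces $\tau=0$, by the coefficient of $uv^5$ or $u^2v^4$. In both
cases $G$ is read off from the monomials of $a_6$.

Still for $p\ne3$, let $a_6=uv(u^4+v^4)$, and let $T\cong\SL_2(3)$ be as in
the proof of Proposition~\ref{prop:sextic}. Choose a quartic $f$ whose roots
are an $\frakA_4$-orbit of length $4$. Then $f^g=\chi(g)f$ for a character
$\chi\colon T\to\mu_3$. The matrices $\chi(g)^{-1}g$ form a copy of $\SL_2(3)$
that fixes $x^3+cfx+a_6$. It is the whole group by
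Lemma~\ref{lem:squarefree}.

For any $p$, take the surface with group $\SL_2(3)$ just constructed, or the
one in Proposition~\ref{prop:three}. In suitable coordinates, the quartics
fixed by the subgroup $Q_8$ are spanned by $u^4+v^4$ and $u^2v^2$. Replace
$a_4$ by a general such quartic. Then $B$ remains smooth, and $G=Q_8$ by (B)
and Lemma~\ref{lem:squarefree}.

Finally, let $p=3$ and $F_0=x^3+uvx^2+uv(u^4+v^4)$. For the polynomials
\[
F_0,\qquad F_0+cu^4x,\qquad F_0+c(u^6+v^6),\qquad F_0+cu^6,
\]
the equations \eqref{eq:three} show that $g$ fixes $uv$ and that $b=0$. The
groups are $D_8$, $4$, $2^2$ and $2$. The polynomials
\[
x^3+u^2x^2+v^4x+u^6\qquad\text{and}\qquad x^3+u^2x^2+uv^5+u^6
\]
define smooth curves and are fixed by diagonal groups $2\times4$ and $10$. By
Propositions~\ref{prop:three} and~\ref{prop:tame}, no larger group containing
one of these is possible when $a_2\ne0$. This completes the proof of the
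theorem.

\begin{remark}\label{rem:D16}
The correction made in the introduction can be checked independently of the
classification. A subgroup $D_{16}$ of $\Aut(X)$ would be tame, hence linear.
In suitable coordinates it would contain $\diag(\zeta,\zeta^{-1})$ with
$\zeta$ of order $8$. This matrix fixes none of $u^6$, $u^5v$, $u^4x$,
contrary to \eqref{eq:M}.
\end{remark}

\section*{Appendix}

The Roman numerals and the letter M are the names of the types in \cite{DM}.
Where we describe an extension more precisely than \cite{DM}, the name used
there follows the equality sign. In Type IX of Table~\ref{tbl:1}, $SD_{16}$
replaces $D_{16}$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|p{11cm}|}\hline
$p$&$\Aut(X)=2\times G$, where $G$ is\\ \hline\hline
any&$1$~(XIII), $2$~(XII), $3$~(XI), $2^2$~(X), $\frakS_3$~(IX), $D_8$~(VII),
$4.2^2$~(V), $\frakS_4$~(IV)\\ \hline
$\ne3$&$6$~(VIII), $9$~(VI), $4.\frakA_4$~(III), $4^2:\frakS_3$~(II)\\ \hline
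$\ne3,7$&${\rm L}_2(7)$~(I)\\ \hline
$3$&$\calH_3(3):2$~(VIII), $\PSU_3(9)$~(I)\\ \hline
\end{tabular}
\medskip
\caption{The groups in degree $2$}\label{tbl:2}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{|c|p{11cm}|}\hline
$p$&$\Aut(X)$\\ \hline\hline
any&$2$~(XXI), $2^2$~(XX), $4$~(XIX), $6$~(XVII,~XVIII), $D_8$~(XVI),\newline
$2\times4$~(XV), $Q_8$~(XIV), $2\times6$~(XI,~XII), $\SL_2(3)$~(V)\\ \hline
$\ne5$&$10$~(XIII)\\ \hline
$\ne3$&$D_{12}$~(X), $SD_{16}$~(IX), $2\times12$~(VII), $2.D_{12}$~(VI),\newline
$3\times D_8$~(M), $6\times D_6$~(III)\\ \hline
$\ne3,5$&$20$~(VIII), $30$~(IV), $3\times2.D_{12}$~(II),
$3\times(\SL_2(3):2)$~(I)\\ \hline
$3$&$3:4=2.D_6$~(XIX$'$), $2\times3^2=2.3^2$~(XVIII$'$),\newline
$3:SD_{16}=6.D_8$~(M), $3:20=6.10$~(IV)\\ \hline
$5$&$5:4=2.D_{10}$~(XIII), $6.\PGL_2(5)$~(I)\\ \hline
\end{tabular}
\medskip
\caption{The groups in degree $1$}\label{tbl:1}
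\end{table}

\clearpage
\end{document}
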